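\documentclass[11pt,reqno]{article}
\usepackage{mathtools,amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Glaub}{\mathrm{Glaub}}
\DeclareMathOperator{\ran}{ran}

\title{Dobrushin's Method in $L^2$: A Short Proof of the Optimal
Spectral Gaps for Block Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a spin system, with possibly infinite spin spaces, whose two-site
conditional spectral gaps are bounded in terms of a nonnegative matrix $A$ with
$\lambda_{\max}(A)<1$. Leake and Li recently proved a sharp lower bound on the
spectral gap of block Glauber dynamics for every marginal of such a system. We
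give a short, self-contained proof of their theorem in its full generality.

The proof iterates one inequality: resampling a site $u$ increases the $L^2$
influence of another site $v$ by at most $a_{uv}$ times the $L^2$ influence of
$u$. The resulting linear recursion is an orthogonal projection in finite
dimensions, and the sharp constant is an eigenvalue of an average of such
projections.

As an application, we extend the bound to overlapping blocks with arbitrary
weights. In every case the Gaussian with covariance $(I-A)^{-1}$ is extremal.
\end{abstract}

\section{Introduction}

A local-to-global theorem certifies that a large random walk has a spectral gap
by inspecting only small pieces of it. The standard example is Oppenheim's
trickle-down theorem \cite{Opp18a}. For spin systems, the small pieces are the
conditional laws of two spins given all the others. Leake and Oveis Gharan
\cite{LO25} recorded their spectral gaps in a matrix $A$ indexed by the sites,
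and showed that $\lambda_{\max}(A)<1$ suffices for a global gap.

\paragraph{The Bochner method and its extension.}
Guo and Zhang \cite{GZ26} and Chen and Liu \cite{CL26} obtained the sharp bound
$(1-\lambda_{\max}(A))/n$ for Glauber dynamics on $n$ sites by expanding the
square of its Laplacian. Leake and Li \cite{LL26} then proved a sharp bound that
allows some sites to be integrated out and the others to be grouped into blocks.
As they explain, the case of singleton blocks can also be derived from
Kassabov's work on angles between subspaces \cite{Kas11}.

To our knowledge, the proof in \cite{LL26} is the only earlier proof of the full
statement. It converts the local gaps into bounds on angles, builds a complex of
three Hilbert spaces, and inverts the associated Bochner operator
$d_0d_0^*+d_1^*d_1$. It then compares an operator Schur complement with a scalar
one, block by block, and returns to the dynamics through a variational formula
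for compressions.

\paragraph{Dobrushin's method in $L^2$.}
Our proof needs none of these constructions. It follows the older plan of
Dobrushin \cite{Dob68}: measure how much a function depends on each site, and
bound the effect of an update on these numbers by a nonnegative matrix. With
oscillations or Lipschitz constants as the measure, this plan is well
established. See Hayes \cite{Hay06} and Dyer, Goldberg, and Jerrum \cite{DGJ09}
for the update matrices, and Wu \cite{Wu06} for the passage to a spectral gap.
The sweeping-out estimates of Stroock and Zegarli\'nski \cite{SZ92} are
analogues for gradients.

For abstract projections, the closest argument we know is due to Oppenheim
\cite[Theorem~2.6]{Opp18b}, who tracks essentially the same quantities as we do
under averaged projections in a Banach space. His commutator estimate loses
constants, and so does not reach the threshold $\lambda_{\max}(A)<1$. Our
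contribution is to show that in Hilbert space the update inequality holds with
the exact coefficient $a_{uv}$ (Lemma~\ref{lem:local}), and that blocks and
marginals then require no further estimate.

\subsection{Spin systems and Glauber dynamics}

A \textbf{spin system} on a finite set $V$ of sites is a random vector
$X=(X_v)_{v\in V}$, with law $\mu$, whose coordinates take values in standard
Borel spaces. On the real Hilbert space $L^2(\mu)$, put
\[
  E_vf=\E[f\mid X_{V\setminus\{v\}}],\qquad L_v=I-E_v,\qquad
  L_{\Glaub}=\frac1{|V|}\sum_{v\in V}L_v .
\]
The operators $E_v$ and $L_v$ are orthogonal projections, and $L_{\Glaub}$ is
the Laplacian of \textbf{Glauber dynamics}. The system is \textbf{connected} if
the only functions in $\ker L_{\Glaub}$ are the constants.

The \textbf{spectral gap} $\lambda_2(L)$ of a Laplacian $L$ is the infimum of
$\langle f,Lf\rangle$ over unit vectors $f$ of mean zero. For $\lambda>0$, the
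spectral theorem shows that $\lambda_2(L)\ge\lambda$ if and only if $\ker L$
consists of the constants and $L^2\succeq\lambda L$.

A \textbf{pinning} $\tau$ of $V\setminus\{u,v\}$ assigns spins to those sites.
We write $L^\tau_{\Glaub}$ for the Glauber Laplacian of the conditional law of
$(X_u,X_v)$. Hypotheses on pinnings need only hold for almost every $\tau$.

\subsection{Main result: A short proof of the block spectral gap bound}

Let $T_1,\dots,T_m\subseteq V$ be disjoint, with nonempty union $T$. The vector
$(X_{T_1},\dots,X_{T_m})$ is a spin system on $m$ sites. Its Glauber Laplacian
acts on functions of $X_T$ by
\[
  L_{\Glaub}^{T_1,\dots,T_m}f=f-\frac1m\sum_{i=1}^m\E[f\mid X_{T\setminus T_i}].
\]
Call a $V\times V$ matrix $A=(a_{uv})$ \textbf{admissible} if it is symmetric
and entrywise nonnegative, has zero diagonal, and satisfies
$\lambda_{\max}(A)<1$. Throughout, $M$ denotes the positive definite matrix
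$I-A$. For a matrix $N$, we write $N_{U,B}$ for the submatrix with rows $U$ and
columns $B$, and we abbreviate $N_B=N_{B,B}$ and $N_B^{-1}=(N_B)^{-1}$.

\begin{theorem}[{Leake and Li \cite[Theorem~3]{LL26}}]\label{thm:main}
Let $A$ be admissible, and let $\mu$ be a connected spin system such that
\begin{equation}\label{eq:hyp}
  \lambda_2(L_{\Glaub}^\tau)\ge\frac{1-a_{uv}}2
  \qquad\text{for all $u\ne v$ and all pinnings $\tau$ of $V\setminus\{u,v\}$.}
\end{equation}
Given $T_1,\dots,T_m$ as above, set
\[
  C=((M^{-1})_T)^{-1},\qquad
  D=\operatorname{blockdiag}(C_{T_1},\dots,C_{T_m}),\qquad
  H=I-D^{-1/2}CD^{-1/2}.
\]
Then
\[
  \lambda_2\bigl(L_{\Glaub}^{T_1,\dots,T_m}\bigr)\ge\frac{1-\lambda_{\max}(H)}m .
\]
\end{theorem}

The proof occupies Sections~\ref{sec:prelim} and~\ref{sec:proof}. Apart from
basic properties of conditional expectation, its only outside tool is the
spectral theorem. It also yields the Hilbert space version of the theorem given
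in \cite{LL26}; see Remark~\ref{rem:abstract}.

\subsection{Application: Overlapping blocks}

The same argument applies to any heat-bath block dynamics. For a probability
distribution $p=(p_B)$ on the subsets of $V$, define
\[
  L^p_\mu f=f-\sum_{B\subseteq V}p_B\,\E[f\mid X_{V\setminus B}].
\]
This is the Laplacian of the chain that draws $B$ from $p$ and resamples $X_B$.

\begin{theorem}\label{thm:overlap}
Let $A$ be admissible. The Gaussian $\gamma=N(0,M^{-1})$ is connected and
satisfies \eqref{eq:hyp}. For every connected spin system $\mu$ satisfying
\eqref{eq:hyp} and every $p$,
\[
  \lambda_2(L^p_\mu)\ge\lambda_2(L^p_\gamma).
\]
\end{theorem}

Section~\ref{sec:overlap} identifies the right side as an eigenvalue of an
explicit $V\times V$ matrix. For disjoint, equally weighted blocks, the
extremality of $\gamma$ was stated in \cite[Remark~4]{LL26}.

\subsection{Technical Overview}

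\paragraph{One update.}
We regard $\|L_vf\|$ as the influence of site $v$ on $f$. Applying $E_u$ removes
the influence of $u$, and we show that it adds at most $a_{uv}\|L_uf\|$ to the
influence of $v$. Thus $E_u$ is controlled by the nonnegative matrix $K_u$ that
sets $x_u$ to zero and adds $a_{uv}x_u$ to every other coordinate $x_v$.

\paragraph{Blocks and marginals.}
For the inner product $x^\top M^{-1}y$, the matrix $K_u$ is the orthogonal
projection onto $\{x_u=0\}$. Repeated updates inside a set $B$ are therefore
controlled, in the limit, by the orthogonal projection onto $\{x_B=0\}$.
Averaging over blocks gives a matrix whose largest eigenvalue bounds the rate at
which influences decay, and this bounds the spectral gap. To integrate sites
out, we add them to every block.

\section{Preliminaries}\label{sec:prelim}

We use two classical facts about orthogonal projections.

\begin{fact}[Averages of projections]\label{fact:average}
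Let $P=\sum_jp_jQ_j$ be a finite convex combination, with positive weights, of
orthogonal projections on a Hilbert space.
\begin{enumerate}
\item For every $f$, the sequence $P^tf$ converges to the orthogonal projection
of $f$ onto $\bigcap_j\ran Q_j$.
\item If $\|f\|=1$, then $\langle f,Pf\rangle^t\le\langle f,P^tf\rangle$ for
every integer $t\ge1$.
\end{enumerate}
\end{fact}
\begin{proof}
Since $0\preceq P\preceq I$, the spectral theorem shows that $P^tf$ converges to
the projection of $f$ onto $\ker(I-P)$. This kernel is $\bigcap_j\ran Q_j$,
because $\langle f,(I-P)f\rangle=\sum_jp_j\|f-Q_jf\|^2$. The second part is
Jensen's inequality for the spectral measure of $f$, which is a probability
measure on $[0,1]$.
\end{proof}

\begin{fact}[Coordinate projections]\label{fact:coordinate}
Let $N$ be a positive definite $U\times U$ matrix, and give $\R^U$ the inner
product $x^\top N^{-1}y$. For $B\subseteq U$, the orthogonal projection onto
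$\{x:x_B=0\}$ is
\[
  x\longmapsto x-N_{U,B}N_B^{-1}x_B .
\]
\end{fact}
\begin{proof}
The displayed vector vanishes on $B$. The subtracted term has inner product
$y_B^\top N_B^{-1}x_B$ with $y$, which is zero whenever $y_B=0$.
\end{proof}

\section{Orthogonal Projections and the Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $(E_v)_{v\in V}$ be arbitrary orthogonal projections on a real Hilbert space
$\cH$, let $L_v=I-E_v$, and let $A$ be admissible. We assume that
\begin{equation}\label{eq:pair}
  -2\langle L_ug,L_vg\rangle\le a_{uv}\bigl(\|L_ug\|^2+\|L_vg\|^2\bigr)
  \qquad\text{for all $u\ne v$ and $g\in\cH$.}
\end{equation}
This is the inequality $(L_u+L_v)^2\succeq(1-a_{uv})(L_u+L_v)$ with the square
expanded.

\subsection{A warm-up: Two projections}

The following lemma is the only place where \eqref{eq:pair} is used. The idea of
rescaling part of a test vector in \eqref{eq:pair} also appears in the proof of
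\cite[Lemma~3.1]{CL26}.

\begin{lemma}[Update inequality]\label{lem:local}
Under \eqref{eq:pair}, for all $u\ne v$ and $f\in\cH$,
\[
  \|L_vE_uf\|\le\|L_vf\|+a_{uv}\|L_uf\| .
\]
\end{lemma}
\begin{proof}
Let $h=L_vE_uf$. We may assume $h\ne0$, and we put $s=\|L_uh\|/\|h\|$. The
vector $g=(1+s)E_uf-h$ satisfies
\[
  L_ug=-L_uh\qquad\text{and}\qquad L_vg=sh .
\]
Both of these have norm $s\|h\|$, and their inner product is
$-s\|L_uh\|^2=-s^3\|h\|^2$. So \eqref{eq:pair} reads $s^3\le a_{uv}s^2$, which
gives $s\le a_{uv}$. Since $L_vh=h$, we conclude that
\[
  \|h\|^2=\langle h,f-L_uf\rangle
  =\langle h,L_vf\rangle-\langle L_uh,L_uf\rangle
  \le\|h\|\bigl(\|L_vf\|+a_{uv}\|L_uf\|\bigr).\qedhere
\]
\end{proof}

\subsection{General result}

Give $\R^V$ the inner product $\langle x,y\rangle_*=x^\top M^{-1}y$. For
$B\subseteq V$, let
\begin{itemize}
\item $E_B$ be the orthogonal projection of $\cH$ onto $\bigcap_{v\in B}\ran E_v$, and
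\item $K_B$ be the orthogonal projection of $(\R^V,\langle\cdot,\cdot\rangle_*)$
onto $\{x:x_B=0\}$.
\end{itemize}
Both are the identity when $B$ is empty. Any convex combination of the $K_B$ is
self-adjoint and positive semidefinite for $\langle\cdot,\cdot\rangle_*$. Its
eigenvalues are therefore nonnegative, and the largest one is its operator norm.

\begin{theorem}\label{thm:abstract}
Assume \eqref{eq:pair}. Let $p$ be a probability distribution on the subsets of
$V$, and put $P=\sum_Bp_BE_B$ and $K=\sum_Bp_BK_B$. Then
\[
  \langle f,Pf\rangle\le\lambda_{\max}(K)\,\|f\|^2
  \qquad\text{for all }f\in(\ran E_V)^\perp .
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:abstract}}

Write $\delta(f)=(\|L_vf\|)_{v\in V}$. Say that a $V\times V$ matrix $J$
\textbf{controls} an operator $Q$ on $\cH$ if $J$ has nonnegative entries and
\[
  \delta(Qf)\le J\,\delta(f)\quad\text{entrywise, for every }f\in\cH .
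\]
This relation passes to convex combinations by the triangle inequality. It
passes to products, since
$\delta(QQ'f)\le J\delta(Q'f)\le JJ'\delta(f)$. It passes to pointwise limits
because $\delta$ is continuous.

\paragraph{Single sites.}
Fact~\ref{fact:coordinate} with $N=M$ shows that $K_u=K_{\{u\}}$ is given by
\[
  (K_ux)_u=0,\qquad (K_ux)_v=x_v+a_{uv}x_u\quad(v\ne u).
\]
By Lemma~\ref{lem:local} and the identity $L_uE_u=0$, the matrix $K_u$ controls
$E_u$.

\paragraph{Blocks.}
For nonempty $B$, apply the first part of Fact~\ref{fact:average} in $\cH$ and
in $\R^V$ to obtain the pointwise limits
\[
  E_B=\lim_{t\to\infty}\Bigl(\frac1{|B|}\sum_{u\in B}E_u\Bigr)^t,
  \qquad
  K_B=\lim_{t\to\infty}\Bigl(\frac1{|B|}\sum_{u\in B}K_u\Bigr)^t .
\]
Hence $K_B$ controls $E_B$ for every $B$, and so $K^t$ controls $P^t$ for every
$t\ge1$.

\paragraph{From decay to the spectral bound.}
The self-adjoint operator $\sum_vL_v$ has kernel $\ran E_V$, so its range is
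dense in $(\ran E_V)^\perp$. By continuity and scaling, it suffices to treat a
unit vector of the form $f=\sum_vL_vg$. The second part of
Fact~\ref{fact:average} and Cauchy--Schwarz give
\[
  \langle f,Pf\rangle^t\le\langle f,P^tf\rangle
  =\sum_v\langle L_vg,L_vP^tf\rangle
  \le\delta(g)^\top K^t\delta(f)
  \le c\,\lambda_{\max}(K)^t ,
\]
where $c=\|M\delta(g)\|_*\,\|\delta(f)\|_*$ does not depend on $t$. Take $t$-th
roots and let $t\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Applying the general result.}
Take $\cH=L^2(\mu)$ with the single-site conditional expectations $E_v$. Under a
pinning $\tau$ of $V\setminus\{u,v\}$, the operator $L_u+L_v$ acts as
$2L^\tau_{\Glaub}$. So for $g\in L^2(\mu)$, hypothesis \eqref{eq:hyp} gives
\[
  \E\bigl[(L_ug+L_vg)^2\mid\tau\bigr]
  \ge(1-a_{uv})\,\E\bigl[(L_ug)^2+(L_vg)^2\mid\tau\bigr].
\]
Averaging over $\tau$ proves \eqref{eq:pair}.

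By connectedness, $\ran E_V$ consists of the constants. Every square-integrable
function of $X_{V\setminus B}$ lies in $\ran E_B$, so
$\|\E[f\mid X_{V\setminus B}]\|^2\le\|E_Bf\|^2=\langle f,E_Bf\rangle$. For every
$p$ and every $f$ of mean zero, Theorem~\ref{thm:abstract} now gives
\begin{equation}\label{eq:spin}
  \sum_Bp_B\bigl\|\E[f\mid X_{V\setminus B}]\bigr\|^2
  \le\lambda_{\max}(K)\,\|f\|^2 .
\end{equation}
Let $B_i=(V\setminus T)\cup T_i$, and let $p$ be the law of $B_i$ for a uniform
$i\in\{1,\dots,m\}$. Since $V\setminus B_i=T\setminus T_i$, applying
\eqref{eq:spin} to functions of $X_T$ shows that
\[
  \lambda_2\bigl(L_{\Glaub}^{T_1,\dots,T_m}\bigr)\ge1-\lambda_{\max}(K),
  \qquad\text{where}\quad K=\frac1m\sum_{i=1}^mK_{B_i}.
\]

\paragraph{Computing the eigenvalue.}
Identify $\R^T$ with the vectors that vanish outside $T$. This subspace contains
the range of $K$, so $\lambda_{\max}(K)$ may be computed there. On $\R^T$ we have
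$\langle x,y\rangle_*=x^\top(M^{-1})_T\,y=x^\top C^{-1}y$, and $K_{B_i}$
restricts to the orthogonal projection onto $\{x:x_{T_i}=0\}$. By
Fact~\ref{fact:coordinate} with $N=C$,
\[
  Kx=x-\frac1m\sum_{i=1}^mC_{T,T_i}C_{T_i}^{-1}x_{T_i}
    =\Bigl(I-\frac1m\,CD^{-1}\Bigr)x
  \qquad(x\in\R^T).
\]
The matrix $CD^{-1}=D^{1/2}(I-H)D^{-1/2}$ is similar to $I-H$. Therefore
\begin{equation}\label{eq:eigenvalue}
  1-\lambda_{\max}(K)=\frac{1-\lambda_{\max}(H)}m ,
\end{equation}
and Theorem~\ref{thm:main} follows. \qed

\begin{remark}\label{rem:abstract}
The Hilbert space theorem \cite[Theorem~21]{LL26} assumes
$\|L_uL_v-L_{uv}\|\le a_{uv}$, where $L_{uv}$ is the orthogonal projection onto
$\ran L_u\cap\ran L_v$. This implies \eqref{eq:pair}, because
\[
  \langle L_ug,L_vg\rangle
  =\|L_{uv}g\|^2+\langle L_ug,(L_uL_v-L_{uv})L_vg\rangle
  \ge-a_{uv}\|L_ug\|\,\|L_vg\| .
\]
In our notation, its conclusion is that every $f\in\ran E_{V\setminus T}$
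satisfies
\[
  \bigl(1-\lambda_{\max}(H)\bigr)\|f-E_Vf\|^2\le\sum_{i=1}^m\|f-E_{B_i}f\|^2 .
\]
Theorem~\ref{thm:abstract}, applied to $f-E_Vf$, and \eqref{eq:eigenvalue} prove
this for every $f\in\cH$.
\end{remark}

\section{Application: Overlapping blocks and the Gaussian system}
\label{sec:overlap}

The matrices $K_B$ describe the action of Gaussian block updates on linear
functions. This description is familiar from the study of Gaussian Gibbs
samplers \cite{Ami96,RS97}, and it explains why the argument above loses
nothing.

To check that the Gaussian satisfies \eqref{eq:hyp}, we use Gebelein's
inequality \cite{Geb41}: if $(Y,Y')$ is a bivariate normal vector with
correlation $a$, then $|\E[\varphi(Y)\psi(Y')]|\le|a|\,\|\varphi(Y)\|\,\|\psi(Y')\|$
whenever $\varphi(Y)$ and $\psi(Y')$ are square-integrable with mean zero.

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Let $Z\sim\gamma$. This system is connected because it has a positive density on
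$\R^V$. Given a pinning of $V\setminus\{u,v\}$, the pair $(Z_u,Z_v)$ is normal
with inverse covariance $M_{\{u,v\}}$, so its correlation is $a_{uv}$. Under
this conditional law, let $f$ be a unit vector of mean zero, and put
$\sigma=\|E_uf\|^2+\|E_vf\|^2$. Gebelein's inequality gives
\[
  \sigma^2=\langle f,E_uf+E_vf\rangle^2\le\|E_uf+E_vf\|^2\le(1+a_{uv})\,\sigma .
\]
Thus $\langle f,L^\tau_{\Glaub}f\rangle=1-\sigma/2\ge(1-a_{uv})/2$, which is
\eqref{eq:hyp}.

Next, $x\mapsto x^\top Z$ is an isometry from
$(\R^V,\langle\cdot,\cdot\rangle_*)$ into the mean-zero functions in
$L^2(\gamma)$. For centered jointly Gaussian variables, conditional expectation
is orthogonal projection onto the linear span of the conditioning variables.
Hence
\[
  \E[x^\top Z\mid Z_{V\setminus B}]=(K_Bx)^\top Z .
\]
If $x$ is a top eigenvector of $K=\sum_Bp_BK_B$, then $x^\top Z$ is an
eigenfunction of $L^p_\gamma$ with eigenvalue $1-\lambda_{\max}(K)$. Together
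with \eqref{eq:spin}, this gives
\[
  \lambda_2(L^p_\gamma)\le1-\lambda_{\max}(K)\le\lambda_2(L^p_\mu).\qedhere
\]
\end{proof}

Taking $\mu=\gamma$ shows that $\lambda_2(L^p_\gamma)=1-\lambda_{\max}(K)$. For
the blocks $B_i$ used to prove Theorem~\ref{thm:main}, the eigenvector $x$ can
be chosen in $\R^T$. Then $x^\top Z$ is a function of $Z_T$, so $\gamma$ attains
equality in that theorem as well.

\section{AI Declaration}

The arguments and text of this paper were produced by Claude, an AI model made
by Anthropic. Theorem~\ref{thm:main} and its Hilbert space version are due to
Leake and Li.

\begin{thebibliography}{Opp18b}

\bibitem[Ami96]{Ami96}
Y.~Amit.
Convergence properties of the Gibbs sampler for perturbations of Gaussians.
\emph{Ann. Statist.} 24, 1996.

\bibitem[CL26]{CL26}
X.~Chen and K.~Liu.
Spectral gap of down-up walks via trickle-down: A simplified and sharpened
analysis. arXiv:2609.19514, 2026.

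\bibitem[DGJ09]{DGJ09}
M.~Dyer, L.~A. Goldberg, and M.~Jerrum.
Matrix norms and rapid mixing for spin systems.
\emph{Ann. Appl. Probab.} 19, 2009. arXiv:math/0702744.

\bibitem[Dob68]{Dob68}
R.~L. Dobrushin.
The description of a random field by means of conditional probabilities and
conditions of its regularity.
\emph{Theory Probab. Appl.} 13, 1968.

\bibitem[Geb41]{Geb41}
H.~Gebelein.
Das statistische Problem der Korrelation als Variations- und Eigenwertproblem
und sein Zusammenhang mit der Ausgleichsrechnung.
\emph{Z. Angew. Math. Mech.} 21, 1941.

\bibitem[GZ26]{GZ26}
Guo and Zhang.
Preprint on approximating partition functions of spin systems on planar graphs,
2026. Cited here as described in \cite{CL26} and \cite{LL26}.

\bibitem[Hay06]{Hay06}
T.~P. Hayes.
A simple condition implying rapid mixing of single-site dynamics on spin
systems. In \emph{Proceedings of FOCS}, 2006.

\bibitem[Kas11]{Kas11}
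M.~Kassabov.
Subspace arrangements and property T.
\emph{Groups Geom. Dyn.} 5, 2011. arXiv:0911.1983.

\bibitem[LL26]{LL26}
J.~Leake and A.~Li.
Beyond the Bochner method: Optimal spectral gaps for block dynamics of spin
systems like the $O(N)$ model. arXiv:2611.05228, 2026.

\bibitem[LO25]{LO25}
J.~Leake and S.~Oveis Gharan.
Trickle-down theorems via $\mathcal C$-Lorentzian polynomials II: Pairwise
spectral influence and improved Dobrushin's condition. Preprint, 2025.

\bibitem[Opp18a]{Opp18a}
I.~Oppenheim.
Local spectral expansion approach to high dimensional expanders, Part I: Descent
of spectral gaps. \emph{Discrete Comput. Geom.} 59, 2018.

\bibitem[Opp18b]{Opp18b}
I.~Oppenheim.
Angle criteria for uniform convergence of averaged projections and cyclic or
random products of projections.
\emph{Israel J. Math.} 223, 2018. arXiv:1605.00220.

\bibitem[RS97]{RS97}
G.~O. Roberts and S.~K. Sahu.
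Updating schemes, correlation structure, blocking and parameterization for the
Gibbs sampler. \emph{J. Roy. Statist. Soc. Ser. B} 59, 1997.

\bibitem[SZ92]{SZ92}
D.~W. Stroock and B.~Zegarli\'nski.
The equivalence of the logarithmic Sobolev inequality and the
Dobrushin--Shlosman mixing condition.
\emph{Comm. Math. Phys.} 144, 1992.

\bibitem[Wu06]{Wu06}
L.~Wu.
Poincar\'e and transportation inequalities for Gibbs measures under the
Dobrushin uniqueness condition.
\emph{Ann. Probab.} 34, 2006. arXiv:math/0611635.

\end{thebibliography}
\end{document}
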